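\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\E{{\mathbb{E}}}

\begin{document}

\title[One-bit Sigma-Delta quantization for fusion frames]{One-bit Sigma-Delta quantization for fusion frames\\ with optimal input range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Sigma-Delta ($\Sigma\Delta$) quantization of fusion frame measurements can be made stable, at every order, with a single bit per subspace. For subspaces of dimension at most $m$, the previous construction used $\log_2(m+1)$ bits and inputs of norm less than $1/m$. We allow any input bound below an explicit constant $\kappa_m\sim\sqrt{2/(\pi m)}$, and show that this constant is sharp. The feedback gain and the state bound have optimal order in $m$. We also prove reconstruction error bounds of order $N^{-r}$ and $e^{-cN}$.
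\end{abstract}

\maketitle

\section{Introduction}

A fusion frame describes a signal $x\in\R^d$ through its orthogonal projections $y_n=P_{W_n}(x)$ onto a redundant family of subspaces \cite{CK}. This paper asks how few bits are needed to digitize each projection by a stable Sigma-Delta algorithm.

The question arises in the sensor network model of Jiang and Powell \cite{JP}, which has three features:
\begin{itemize}
\item The $n$th sensor observes only $y_n\in W_n$.
\item Analog information travels only between nearby sensors.
\item A remote base station estimates $x$ from one symbol $q_n$ per sensor, drawn from a small alphabet $\mathcal A_n\subset W_n$.
\end{itemize}
Sigma-Delta quantization suits this model because it rounds the measurements one at a time and feeds each rounding error into the next few steps. The main difficulty is stability, that is, keeping the accumulated error bounded.

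For scalar samples, Daubechies and DeVore \cite{DD} constructed stable one-bit schemes of every order. G\"unt\"urk \cite{G} obtained exponential accuracy using sparse feedback filters, which were optimized in \cite{DGK}. For second order schemes, stability has recently been proved beyond the usual $\ell^1$ condition on the filter \cite{JKL}. The theory for finite frames was developed in \cite{BPY}. Sobolev duals give polynomial error decay for smooth frames \cite{BLPY} and random frames \cite{GLPSY}, and beta duals give exponential decay for Gaussian frames \cite{CG}.

For fusion frames, \cite{JP} gave low-bit algorithms of first order, and higher order algorithms with large alphabets. Gao, Krahmer and Powell \cite{GKP} then proved stability at every order with $\log_2(\dim W_n+1)$ bits per subspace. To our knowledge this is the best result so far. Their alphabet is a regular simplex, which has the fewest points possible for a set that surrounds the origin of $W_n$. They left bounds on the reconstruction error open.

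We show that the alphabet need not surround the origin. Two points $\pm u_n$ suffice, provided that the direction $u_n$ changes with $n$. The table compares the two stability theorems when $\dim W_n\le m$ and $m\geq2$. Here $\delta$ bounds the inputs, $\alpha$ bounds the total gain of the feedback, $C$ bounds the state, $0<\epsilon<1$ is arbitrary, and $\kappa_m\ge\sqrt{2/(\pi m)}>1/m$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c|c}
 & bits & $\delta$ & $\alpha-1$ & $C$\\ \hline
\cite[Theorem 4.1]{GKP} & $\log_2(m+1)$ & $<1/m$ & $\le 1/(2m^2-2)$ & $\ge m-1/m$\\
Theorem \ref{stab-thm} & $1$ & $(1-\epsilon)\kappa_m$ & $\epsilon^4/(20000\,m)$ & $800\sqrt m/\epsilon^3$\\
Limits, Theorem \ref{sharp-thm} & $1$ & $\le\kappa_m$ & $\le 1/m$ & $\ge(m-1)\delta$
\end{tabular}
\end{center}

Our absolute constants are crude, so the gains in $\alpha$ and $C$ appear only for large $m$. The gains in bits and input range hold for every $m\ge2$. The contributions are as follows:
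\begin{itemize}
\item We prove one-bit stability for arbitrary subspaces and arbitrary feedback operators of gain at most $\alpha$ (Theorem \ref{stab-thm}). Independent random directions $u_n$ work with high probability. This yields stable one-bit algorithms of every order (Theorem \ref{order-thm}).
\item We show that $\kappa_m$ is the exact threshold for the inputs, and that $\alpha-1$ and $C$ have the best possible order in $m$ (Theorem \ref{sharp-thm}).
\item We prove the error rate $N^{-r}$ that was observed numerically in \cite{GKP}, for all Lipschitz families of subspaces (Theorem \ref{lip-thm}). With feedback adapted to the subspaces, we obtain the rates $N^{-r}$ and $e^{-cN}$ for every fusion frame with lower bound proportional to $N$ (Theorem \ref{all-thm}).
\end{itemize}

One could also reach one bit by discarding all but one coordinate of each $y_n$. That would not control the vector-valued state for given feedback operators, which is what \cite{GKP} and Theorem \ref{stab-thm} do.

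Our proof follows the whole set of reachable states, and measures it by a high Gaussian moment of its support function. Invariant sets are a standard tool in error diffusion \cite{AKMPST}, and such moments are studied in \cite{LMS}. The idea of changing a convex body along one direction at a time, while tracking a rotation invariant functional, is found in work on symmetrization \cite{BLM} and vector balancing \cite{Ban}. The new ingredient is Lemma \ref{fold-lem}. Stabilization with few bits is also studied in control theory \cite{TM,KPRS}, where the encoder and controller may be designed freely. Here the rule is the nearest point rule with unit steps.

\section{Fusion frames and quantization}

Throughout the paper, $W_n$ denotes a nonzero subspace of $\R^d$ of dimension at most $m$, where $m\le d$.

\subsection{Fusion frames}
We call $\{W_n\}_{n=1}^N$ an (unweighted) \emph{fusion frame} with lower bound $A>0$ if
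$$\sum_{n=1}^N\|P_{W_n}(x)\|^2\ge A\|x\|^2\quad\text{for all }x\in\R^d.$$
Its \emph{analysis operator} $T:\R^d\to\bigoplus_{n=1}^NW_n$ is $Tx=\{P_{W_n}(x)\}_{n=1}^N$, and $T^*f=\sum_nf_n$.

\subsection{Norms and direct sums}
Vectors carry the Euclidean norm and linear maps carry the operator norm. For $w\in\bigoplus W_n$ we write $\|w\|^2=\sum_n\|w_n\|^2$ and $\|w\|_\infty=\max_n\|w_n\|$. The closed unit ball of a subspace $W$ is $B_W$. We write $t_+=\max\{t,0\}$.

\subsection{Quantization}
A unit vector $u_n\in W_n$ determines the one-bit alphabet $\mathcal A_n=\{u_n,-u_n\}$. Its nearest point quantizer is
\begin{equation}\label{quant}
Q_n(z)=s\,u_n,\qquad\text{where } s\in\{-1,1\}\text{ and } s\langle z,u_n\rangle\ge0.
\end{equation}
Ties may be broken in any way. The directions $u_n$ do not depend on the signal, and the base station knows them.

Let $\xi$ be uniformly distributed on the unit sphere of an $m$-dimensional space. Every $w$ in that space satisfies
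\begin{equation}\label{sphere}
\E|\langle w,\xi\rangle|=\kappa_m\|w\|,\quad \E\langle w,\xi\rangle^2=\frac{\|w\|^2}{m},\quad\text{where}\quad\kappa_m=\frac{\Gamma(m/2)}{\sqrt\pi\,\Gamma((m+1)/2)}.
\end{equation}
For example, $\kappa_1=1$, $\kappa_2=2/\pi$ and $\kappa_3=1/2$. A standard Gaussian vector $g\in\R^m$ satisfies $\sqrt{2/\pi}=\E|g_1|=\kappa_m\E\|g\|$. Two uses of the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{kappa}
\sqrt{2/(\pi m)}\le\kappa_m\le1/\sqrt m .
\end{equation}

\section{Fusion frame Sigma-Delta quantization}

We use the iteration of \cite[Definition 3.1]{GKP}. Only the alphabets are different.

\begin{definition}[One-bit fusion frame Sigma-Delta algorithm]
Let $H_{n,j}:\R^d\to W_n$ be linear maps, for $n\ge1$ and $1\le j\le L$. Put $v_n=0$ for $n\le0$. Given inputs $y_n\in W_n$, compute
\begin{equation}\label{alg}
z_n=y_n+\sum_{j=1}^LH_{n,j}(v_{n-j}),\qquad q_n=Q_n(z_n),\qquad v_n=z_n-q_n
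\end{equation}
for $n\ge1$, with $Q_n$ as in \eqref{quant}.
\end{definition}

Let $\mathcal H_N$ be the operator on $\bigoplus_{n=1}^NW_n$ given by $(\mathcal H_Nw)_n=\sum_{j<n}H_{n,j}(w_{n-j})$, where $H_{n,j}=0$ for $j>L$. The first $N$ steps of \eqref{alg} say that $y-q=(I-\mathcal H_N)v$. If $y=Tx$ and $\mathcal L$ is a left inverse of $T$, then
\begin{equation}\label{err}
x-\mathcal Lq=\mathcal L(I-\mathcal H_N)v .
\end{equation}
Section \ref{stab-sec} bounds $v$, Section \ref{order-sec} chooses $\mathcal H_N$, and Section \ref{rec-sec} chooses $\mathcal L$.

\section{Stability}\label{stab-sec}

The next theorem is our main result. It places no condition on the relative position of the subspaces or on the memory length $L$.

\begin{theorem}\label{stab-thm}
Let $\{W_n\}_{n\ge1}$ be nonzero subspaces of $\R^d$ of dimension at most $m\le d$. Given $0<\epsilon<1$, set
\begin{equation}\label{params}
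\delta=(1-\epsilon)\kappa_m,\qquad\alpha=1+\frac{\epsilon^4}{20000\,m},\qquad C=\frac{800\sqrt m}{\epsilon^3}.
\end{equation}
Assume that $\sum_{j=1}^L\|H_{n,j}\|\le\alpha$ for every $n$. Call an input sequence admissible if $\|y_n\|\le\delta$ for every $n$.
\begin{enumerate}
\item[(a)] There are unit vectors $u_n\in W_n$ such that, for every admissible input, the algorithm \eqref{alg} satisfies $\|v_n\|\le C$ for all $n\ge1$. The vector $u_n$ depends only on $m$, $\epsilon$, and the $W_k$ and $H_{k,j}$ with $k\le n$.
\item[(b)] Let the $u_n$ be independent and uniformly distributed on the unit spheres of the $W_n$. Then, with probability at least $1-N2^{-50m/\epsilon^2}$, the bound $\|v_n\|\le C$ holds for all $n\le N$ and all admissible inputs simultaneously.
\end{enumerate}
\end{theorem}

Section \ref{proof-sec} contains the proof. Part (b) fits the sensor model well, since each sensor chooses its direction without knowing anything about the others.

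For fixed $\epsilon$, none of the three quantities in \eqref{params} can be improved in its order in $m$, and $\kappa_m$ cannot be improved at all. This remains true if the two-point alphabets are not symmetric and the quantization rule is arbitrary.

\begin{theorem}\label{sharp-thm}
Let $W_n=\R^m$ for all $n$, so that $y_n=x$, and let $\delta>0$. Let each $\mathcal A_n$ consist of at most two points of the closed unit ball, and let $q_n\in\mathcal A_n$ be an arbitrary function of $x$.
\begin{enumerate}
\item[(a)] If $\sup_{\|x\|\le\delta}\big\|\sum_{n=1}^N(x-q_n)\big\|=o(N)$, then $\delta\le\kappa_m$.
\item[(b)] Let $\alpha\ge1$, $v_0=0$ and $v_n=x-q_n+\alpha v_{n-1}$. Suppose that $\|v_n\|\le C$ for all $n$ and all $\|x\|\le\delta$. Then $\alpha\le2^{1/m}\le1+1/m$. If $\alpha=1$, then also $\delta\le\kappa_m$ and $C\ge(m-1)\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
\noindent{\em Step 1.} Write $\mathcal A_n=\{c_n+a_n,c_n-a_n\}$, where $\|a_n\|\le1$. If $\|\xi\|=1$ and $x=\delta\xi$, then
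\begin{equation}\label{lower}
\Big\|\sum_{n=1}^N(x-q_n)\Big\|\ge N\delta-\sum_{n=1}^N\langle c_n,\xi\rangle-\sum_{n=1}^N|\langle a_n,\xi\rangle| .
\end{equation}
By \eqref{sphere}, the mean of the right side over the sphere is at least $N(\delta-\kappa_m)$. This proves (a).

\medskip\noindent{\em Step 2.} Suppose that $\alpha=1$. Then $v_N=\sum_{n\le N}(x-q_n)$, so (a) gives $\delta\le\kappa_m$. Now take $N=m-1$ and choose $\xi$ orthogonal to $a_1,\dots,a_{m-1}$. After replacing $\xi$ by $-\xi$ if needed, we have $\sum_{n\le N}\langle c_n,\xi\rangle\le0$. Then \eqref{lower} gives $C\ge(m-1)\delta$.

\medskip\noindent{\em Step 3.} The bound on $\alpha$ is the usual volume argument for data rates; see \cite{TM}. We have $v_N=\sum_{n\le N}\alpha^{N-n}(x-q_n)$, and $(q_1,\dots,q_N)$ takes at most $2^N$ values. So a ball of radius $\alpha^{N-1}\delta$ is covered by $2^N$ balls of radius $C$. Hence $(\alpha^{N-1}\delta)^m\le2^NC^m$ for all $N$, which forces $\alpha^m\le2$.
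\end{proof}

\section{$R$th order algorithms and feasibility}\label{order-sec}

For $n\ge2$, let $J_n:W_{n-1}\to W_n$ be a linear map with $\|J_n\|\le1$. We call these maps \emph{links}, and extend $J_n$ by zero on $W_{n-1}^\perp$ when needed. Define a shift $S$ and a difference operator $D_N$ on $\bigoplus_{n=1}^NW_n$ by
$$(Sw)_1=0,\qquad(Sw)_n=J_nw_{n-1}\quad(n\ge2),\qquad D_N=I-S.$$
Since $S^N=0$, the operator $D_N$ is invertible. The \emph{projection links} $J_n=P_{W_n}|_{W_{n-1}}$ give the difference operator of \cite{GKP}, and in that case the following definition is theirs.

\begin{definition}
The algorithm \eqref{alg} has \emph{order $r$} if $I-\mathcal H_N=D_N^rG_N$ for operators $G_N$ with $\sup_N\|G_N\|<\infty$.
\end{definition}

We need G\"unt\"urk's filters \cite{G}; see also \cite[Section 5]{GKP}. For positive integers $r$ and $\sigma$, put $n_j=\sigma(j-1)^2+1$, $L=n_r$, and
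$$h(t)=\sum_{j=1}^Lh_jt^j=\sum_{j=1}^r\Big(\prod_{1\le i\le r,\ i\ne j}\frac{n_i}{n_i-n_j}\Big)t^{n_j}.$$
It is shown in \cite{G} that, for some polynomial $G$,
\begin{equation}\label{filter}
1-h(t)=(1-t)^rG(t)\qquad\text{and}\qquad\sum_j|h_j|\le\cosh(\pi\sigma^{-1/2}).
\end{equation}
Let $\|G\|_1$ be the sum of the absolute values of the coefficients of $G$. Set
\begin{equation}\label{Hdef}
H_{n,j}=h_jJ_nJ_{n-1}\cdots J_{n-j+1}\ \text{ if }n>j,\qquad H_{n,j}=0\ \text{ otherwise.}
\end{equation}

\begin{theorem}\label{order-thm}
Let $r\ge1$, let $\delta,\alpha,C$ be as in \eqref{params}, and let $\sigma=\lceil10/(\alpha-1)\rceil$. For any subspaces of dimension at most $m$ and any links, the operators \eqref{Hdef} define an algorithm of order $r$ to which Theorem \ref{stab-thm} applies. With the one-bit alphabets of Theorem \ref{stab-thm}(a), every admissible input satisfies
\begin{equation}\label{shape}
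y-q=D_N^rw,\qquad\|w\|_\infty\le C_r:=C\|G\|_1,
\end{equation}
for every $N$. The constant $C_r$ depends only on $r$, $m$ and $\epsilon$.
\end{theorem}

\begin{proof}
Since $\cosh t\le1+t^2$ for $|t|\le1$, we have $\sum_j\|H_{n,j}\|\le1+\pi^2/\sigma\le\alpha$. Next, \eqref{Hdef} says that $\mathcal H_N=h(S)$. Hence \eqref{filter} gives $I-\mathcal H_N=D_N^rG(S)$. The shift $S$ is a contraction for both $\|\cdot\|$ and $\|\cdot\|_\infty$, so $G(S)$ has norm at most $\|G\|_1$ for both. Take $G_N=G(S)$ and $w=G(S)v$.
\end{proof}

The threshold $\kappa_m$ is sharp at each order separately. Indeed, let $W_n=\R^m$ and use the projection links. Any algorithm of order $r$ with uniformly bounded states satisfies
$$\Big\|\sum_{n\le N}(x-q_n)\Big\|=\|(D_N^{r-1}G_Nv)_N\|=O(\sqrt N),$$
so Theorem \ref{sharp-thm}(a) applies.

\section{Background lemmas}

In this section and the next, $\delta,\alpha,C$ are given by \eqref{params}. Fix an even integer $p$ with
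$$100\,m/\epsilon^2\le p\le102\,m/\epsilon^2,$$
and put
$$\eta=\epsilon/\sqrt m,\qquad\beta=1+\epsilon/9,\qquad\tau=(1-0.8\,\epsilon)\kappa_m .$$

By a \emph{symmetric set} we mean a nonempty compact set $Z\subset\R^d$ with $Z=-Z$. Its support function $\phi_Z(g)=\max_{z\in Z}\langle z,g\rangle$ is convex and nonnegative. With $g$ a standard Gaussian vector in $\R^d$, define
$$\omega(Z)=\gamma^{-1}\big(\E\,\phi_Z(g)^p\big)^{1/p},\qquad\text{where }\gamma=(\E\,g_1^p)^{1/p}.$$
If $Z$ lies in a subspace $W$, then $g$ may be replaced by a standard Gaussian vector in $W$. The first lemma lists standard properties of this functional.

\begin{lemma}\label{omega-lem}
Let $Z,Z'$ be symmetric sets and let $H:\R^d\to\R^d$ be linear.
\begin{enumerate}
\item[(i)] $\omega(Z+Z')\le\omega(Z)+\omega(Z')$, and $\|z\|\le\omega(Z)$ for all $z\in Z$.
\item[(ii)] $\omega(HZ)\le\|H\|\,\omega(Z)$.
\item[(iii)] $\omega(B_W)\le\beta$ whenever $\dim W\le m$.
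\item[(iv)] $\gamma\ge\sqrt{p/e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\phi_{Z+Z'}=\phi_Z+\phi_{Z'}$, Minkowski's inequality, and $\phi_Z(g)\ge|\langle z,g\rangle|$.

In (ii) we may assume $\|H\|\le1$. If $g'$ is an independent copy of $g$, then $g''=H^*g+(I-H^*H)^{1/2}g'$ is standard Gaussian. Jensen's inequality gives $\phi_{HZ}(g)^p=\phi_Z(H^*g)^p\le\E_{g'}\phi_Z(g'')^p$. Now average over $g$.

For (iii) and (iv), recall that $\E\|P_Wg\|^p=\prod_{i=0}^{p/2-1}(\dim W+2i)$ and $\gamma^p=\prod_{i=0}^{p/2-1}(1+2i)$. Using $\log(1+t)\le\sqrt t$ and the convexity of $t^{-1/2}$, we get
$$\log\omega(B_W)\le\frac1p\sum_{i=0}^{p/2-1}\sqrt{\frac m{1+2i}}\le\frac{\sqrt m}{2p}\int_0^p\frac{dt}{\sqrt t}=\sqrt{\frac mp}\le\frac\epsilon{10}.$$
Also $e^{\epsilon/10}\le(1-\epsilon/10)^{-1}\le\beta$, which proves (iii). Finally, the concavity of the logarithm gives $p\log\gamma\ge\frac12\int_0^p\log t\,dt=\frac p2\log(p/e)$.
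\end{proof}

One quantization step in the direction $u$ maps $Z$ into its \emph{fold}
$$F_u(Z)=\{z-su:\ z\in Z,\ s\in\{-1,1\},\ s\langle z,u\rangle\ge0\},$$
which is again a symmetric set. A fold can increase the radius of a set, and it does so for a ball of dimension at least two. Nevertheless, a random fold of a large set lowers $\omega$ by almost $\kappa_m$.

\begin{lemma}\label{fold-lem}
Let $1\le\dim W\le m$, let $Z\subset W$ be a symmetric set, and put $R=\max\{\omega(Z),C/2\}$. If $u$ is uniformly distributed on the unit sphere of $W$, then
$$\E_u\,\omega(F_u(Z))^p\le(R-\tau)^p .$$
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector in $W$, independent of $u$. Write $\phi=\phi_Z$, $t=\langle g,u\rangle$ and $g_0=g-tu$. Note that $R\ge400\sqrt m/\epsilon^3$.

\medskip\noindent{\em Step 1.} We claim the pointwise bound
\begin{equation}\label{pointwise}
\phi_{F_u(Z)}(g)^p\le(\phi(g)-|t|)_+^p+2p|t|\,(\phi(g_0)+|t|)^{p-1}.
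\end{equation}
Choose $z-su\in F_u(Z)$ attaining the support function, so that
$$0\le\phi_{F_u(Z)}(g)=\langle z,g\rangle-st.$$
If $st\ge0$, this is at most $\phi(g)-|t|$, and \eqref{pointwise} follows.

If $st<0$, then $s\langle z,u\rangle\ge0$ forces $t\langle z,u\rangle\le0$. Hence $\langle z,g\rangle\le\langle z,g_0\rangle\le\phi(g_0)$. It follows that $\phi_{F_u(Z)}(g)\le a+|t|$, where $a=\min\{\phi(g),\phi(g_0)\}$. By the mean value theorem,
$$(a+|t|)^p\le(a-|t|)_+^p+2p|t|(a+|t|)^{p-1},$$
and \eqref{pointwise} follows again.

\medskip\noindent{\em Step 2.} We estimate the first term in \eqref{pointwise}. Choose an $m$-dimensional subspace $W'\supset W$ and let $\xi$ be uniform on its unit sphere. We may realize $u$ as $P_W\xi/\|P_W\xi\|$, and then $|t|\ge|\langle g,\xi\rangle|$. For $a,b\ge0$, Taylor's theorem gives
$$(a-b)_+^p\le a^p-pa^{p-1}b+\tfrac12p^2a^{p-2}b^2 .$$
Apply this with $a=\phi(g)$ and $b=|\langle g,\xi\rangle|$, and use \eqref{sphere} to obtain
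$$\E_u(\phi(g)-|t|)_+^p\le\phi(g)^p-p\kappa_m\phi(g)^{p-1}\|g\|+\frac{p^2}{2m}\phi(g)^{p-2}\|g\|^2 .$$

By Lemma \ref{omega-lem}(i) we have $\phi(g)\le R\|g\|$. So the first two terms on the right add up to at most $(1-p\kappa_m/R)\phi(g)^p$. The factor in front is positive, because $p\kappa_m/R\le102/400$ by \eqref{kappa}. Moreover $\E\phi(g)^p\le(\gamma R)^p$. H\"older's inequality and Lemma \ref{omega-lem}(iii) give $\E\,\phi(g)^{p-2}\|g\|^2\le(\gamma R)^{p-2}(\gamma\beta)^2$. Since
$$\frac{p\beta^2}{2mR}\le\frac{102\,(10/9)^2}{800}\,\eta\le0.16\,\eta,$$
we conclude that
\begin{equation}\label{first}
\E(\phi(g)-|t|)_+^p\le(\gamma R)^p\Big(1-\frac pR(\kappa_m-0.16\,\eta)\Big).
\end{equation}

\medskip\noindent{\em Step 3.} To estimate the second term, fix $u$. Then $t$ is standard normal and independent of $g_0$. Lemma \ref{omega-lem}(ii), applied to the projection onto $u^\perp$, gives $\E\phi(g_0)^p\le(\gamma R)^p$. By the inequalities of H\"older and Minkowski,
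$$\E_{g_0}(\phi(g_0)+|t|)^{p-1}\le(\gamma R+|t|)^{p-1}\le(\gamma R)^{p-1}e^{\lambda|t|},\qquad\lambda=\frac p{\gamma R}.$$
Lemma \ref{omega-lem}(iv) shows that $\lambda\le\sqrt{ep}/R\le0.05$ and $1/\gamma\le\sqrt e\,\eta/10$. By the Cauchy--Schwarz inequality,
$$\E|t|e^{\lambda|t|}\le(\E e^{2\lambda|t|})^{1/2}\le\sqrt2\,e^{\lambda^2}\le1.42.$$
Therefore
\begin{equation}\label{second}
\E\,2p|t|(\phi(g_0)+|t|)^{p-1}\le(\gamma R)^p\,\frac pR\cdot\frac{2.84}\gamma\le(\gamma R)^p\,\frac pR\cdot0.47\,\eta .
\end{equation}

\medskip\noindent{\em Step 4.} By \eqref{kappa}, $0.63\,\eta\le0.63\sqrt{\pi/2}\,\epsilon\kappa_m\le0.8\,\epsilon\kappa_m$. Adding \eqref{first} and \eqref{second}, dividing by $\gamma^p$, and using Bernoulli's inequality, we get
\[
\E_u\,\omega(F_u(Z))^p\le R^p(1-p\tau/R)\le(R-\tau)^p.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{stab-thm}}\label{proof-sec}

\noindent{\em Step 1.} We first enclose all reachable states. Put $\Gamma_n=\{0\}$ for $n\le0$. For $n\ge1$ define the symmetric subsets
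$$Z_n=\delta B_{W_n}+\sum_{j=1}^LH_{n,j}\Gamma_{n-j},\qquad\Gamma_n=F_{u_n}(Z_n)$$
of $W_n$. By induction, every admissible input gives $z_n\in Z_n$ and $v_n\in\Gamma_n$. Lemma \ref{omega-lem}(i) then gives $\|v_n\|\le X_n:=\omega(\Gamma_n)$. The numbers $X_n$ do not depend on the input, and it suffices to show that $X_n\le C$.

\medskip\noindent{\em Step 2.} Let $\theta_{n,j}=\|H_{n,j}\|/\alpha$, so that $\sum_j\theta_{n,j}\le1$. Put $Y_n=\sum_j\theta_{n,j}X_{n-j}$. Suppose that $u_1,\dots,u_{n-1}$ have been fixed and that $X_k\le C$ for all $k<n$. Then $Y_n\le C$, and Lemma \ref{omega-lem} gives
$$\omega(Z_n)\le\beta\delta+\alpha Y_n\le Y_n+\beta\delta+(\alpha-1)C .$$
Here $(\alpha-1)C=0.04\,\eta$. Also, by \eqref{kappa},
$$\beta\delta\le\big(1-\tfrac89\epsilon\big)\kappa_m=\tau-\tfrac4{45}\epsilon\kappa_m\le\tau-0.07\,\eta .$$
Hence $\omega(Z_n)-\tau\le Y_n-0.03\,\eta\le\mu Y_n$, where $\mu=1-0.03\,\eta/C\in(0,1)$. For uniformly distributed $u_n$, Lemma \ref{fold-lem} now gives
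\begin{equation}\label{drift}
\E_{u_n}X_n^p\le\max\{\mu Y_n,\,C/2\}^p .
\end{equation}

\medskip\noindent{\em Step 3.} The right side of \eqref{drift} is less than $C^p$. So some unit vector $u_n\in W_n$ gives $X_n\le C$. Choosing the $u_n$ in this way, one after another, proves (a).

\medskip\noindent{\em Step 4.} Now let the $u_n$ be random as in (b). Let $E_n$ be the event that $X_k\le C$ for all $k\le n$, and put $M_n=\E[X_n^p\mathbf 1_{E_{n-1}}]$. Note that $M_n=0$ for $n\le0$. By convexity, $Y_n^p\le\sum_j\theta_{n,j}X_{n-j}^p$. Since $E_{n-1}\subset E_{n-j-1}$, inequality \eqref{drift} yields
$$M_n\le\mu\sum_{j=1}^L\theta_{n,j}M_{n-j}+(C/2)^p .$$
By induction, $M_n\le(C/2)^p/(1-\mu)$. Since $p\ge100m/\epsilon^2\ge100$,
$$\frac1{1-\mu}=\frac{800\,m}{0.03\,\epsilon^4}\le3p^2\le2^{p/2}.$$
Markov's inequality gives $\mathbb P(E_{n-1}\setminus E_n)\le M_n/C^p\le2^{-p/2}\le2^{-50m/\epsilon^2}$. Summing over $1\le n\le N$ proves (b). \qed

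\section{Reconstruction and error bounds}\label{rec-sec}

In this section $y=Tx$ with $\|x\|\le\delta$, and the one-bit alphabets are those of Theorem \ref{stab-thm}(a). The $r$th order \emph{Sobolev left inverse} \cite{BLPY,JP} is $\mathcal L_r=(D_N^{-r}T)^\dagger D_N^{-r}$, where $\dagger$ denotes the pseudoinverse. For the algorithm of Theorem \ref{order-thm}, equations \eqref{err} and \eqref{shape} give
\begin{equation}\label{sob}
\|x-\mathcal L_rq\|\le C_r\sqrt N\,\|\mathcal L_rD_N^r\|=\frac{C_r\sqrt N}{\sigma_{\min}(D_N^{-r}T)} .
\end{equation}
Estimating $\|\mathcal L_rD_N^r\|$ for deterministic or random fusion frames was posed as a problem in \cite[Section 8]{GKP}. We do so by testing against $d$ weighted averages, in the spirit of the condensations of \cite{CG}.

\subsection{Chains}
Let $\psi$ be a probability distribution on $\{0,\dots,\ell-1\}$, extended by zero to $\mathbb Z$. A \emph{chain} of length $\ell$ consists of an interval $I=\{i,\dots,i+\ell-1\}\subset\{1,\dots,N\}$ and vectors $e_n\in B_{W_n}$, $n\in I$, such that $e_{n-1}=J_n^*e_n$ whenever $n-1,n\in I$. Its \emph{mean} is $\bar e=\sum_{n\in I}\psi_{n-i}e_n$.

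For order $r$, put $s=\lceil\ell/(r+1)\rceil$ and let $\psi$ be the $(r+1)$-fold convolution of the uniform distribution on $\{0,\dots,s-1\}$. These are classical decimation weights. They are supported in $\{0,\dots,\ell-1\}$. Write $(\nabla\psi)_n=\psi_n-\psi_{n+1}$. Placing one difference on each of $r$ factors, Young's inequality gives
\begin{equation}\label{spline}
\|\nabla^r\psi\|_{\ell^2}\le(2/s)^rs^{-1/2}\le2^r\big((r+1)/\ell\big)^{r+1/2}.
\end{equation}

\begin{lemma}\label{chain-lem}
With these weights, suppose that there are $d$ chains of length $\ell$ whose means form a matrix with least singular value at least $c>0$. Then the algorithm of Theorem \ref{order-thm} satisfies
$$\|x-\mathcal L_rq\|\le\frac{2^rC_r\sqrt{dN}}c\Big(\frac{r+1}\ell\Big)^{r+1/2}.$$
\end{lemma}

\begin{proof}
Take one chain. Extend it down to $n=1$ by $e_{n-1}=J_n^*e_n$, and put $e_n=0$ for $n\ge i+\ell$. Define $f\in\bigoplus W_n$ by $f_n=\psi_{n-i}e_n$, so that $T^*f=\bar e$.

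We have $(D_N^*f)_n=f_n-J_{n+1}^*f_{n+1}$, where the last term is absent for $n=N$. Since $\psi_k=0$ for $k\ge\ell$, this equals $(\nabla\psi)_{n-i}e_n$ for every $n$. The sequence $\nabla\psi$ also vanishes for $k\ge\ell$, so we may iterate to get $\|(D_N^*)^rf\|\le\|\nabla^r\psi\|_{\ell^2}$. For any $z\in\R^d$,
$$|\langle z,\bar e\rangle|=|\langle D_N^{-r}Tz,(D_N^*)^rf\rangle|\le\|D_N^{-r}Tz\|\,\|\nabla^r\psi\|_{\ell^2}.$$
Square this and sum over the $d$ chains to obtain $c\|z\|\le\sqrt d\,\|\nabla^r\psi\|_{\ell^2}\|D_N^{-r}Tz\|$. Now apply \eqref{sob} and \eqref{spline}.
\end{proof}

\subsection{Projection links}
The next result is a fusion frame counterpart of the theorem for smooth frames in \cite{BLPY}.

\begin{theorem}\label{lip-thm}
Let $W(t)$, $0\le t\le1$, be $m$-dimensional subspaces that together span $\R^d$ and satisfy $\|P_{W(t)}-P_{W(t')}\|\le\Lambda|t-t'|$. Let $W_n=W(n/N)$ and use the projection links. Then, for all large $N$, the one-bit algorithm of Theorem \ref{order-thm} satisfies
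$$\|x-\mathcal L_rq\|\le C'N^{-r},$$
where $C'$ is independent of $N$ and $x$.
\end{theorem}

\begin{proof}
Choose a basis of $\R^d$ consisting of unit vectors $b_k\in W(t_k)$, and let $2c$ be the least singular value of its matrix. Fix $0<\rho\le1$ with $2\Lambda\rho\sqrt d\le c$, and put $\ell=\lfloor\rho N\rfloor$. For each $k$ there is an interval $I\subset\{1,\dots,N\}$ of length $\ell$ on which $|n/N-t_k|\le\rho$.

At the last index $n$ of $I$ put $e_n=P_{W_n}(b_k)$, so that $\|e_n-b_k\|\le\Lambda\rho$. Continue downward by $e_{n-1}=J_n^*e_n=P_{W_{n-1}}(e_n)$. Each step moves the vector by at most $\Lambda/N$. So the whole chain, and hence its mean, lies within $2\Lambda\rho$ of $b_k$. The matrix of means therefore has least singular value at least $2c-2\Lambda\rho\sqrt d\ge c$, and Lemma \ref{chain-lem} applies.
\end{proof}

The planes used in the experiments of \cite[Section 9]{GKP} form such a family. The proof uses the alphabets only through the bound on $v$, so it also establishes the rates observed there with simplex alphabets.

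For random subspaces the situation is different. In \cite[Section 10]{GKP} it is asked whether the bounds for random frames carry over, or whether the algorithm has to be modified. With projection links, the quantity $\sqrt N\|\mathcal LD_N^r\|$ does not decay for any left inverse.

\begin{proposition}\label{rand-prop}
Let $m<d$, let $W_1,\dots,W_N$ be independent uniformly distributed $m$-dimensional subspaces, and use the projection links. For $K>1$, with probability at least $1-K^{-2}$, every left inverse $\mathcal L$ of $T$ satisfies
$$\sqrt N\,\|\mathcal LD_N^r\|\ge K^{-1}\big(1-\sqrt{m/d}\,\big)^r .$$
\end{proposition}

\begin{proof}
Fix a unit vector $z$ and put $\vartheta=\sqrt{m/d}$. For $k<n$ we have $(S^kTz)_n=P_{W_n}\cdots P_{W_{n-k}}(z)$, whose mean square norm is $\vartheta^{2k+2}$ by independence. Since $D_N^{-r}=\sum_{k\ge0}\binom{r+k-1}kS^k$, Minkowski's inequality gives $\E\|D_N^{-r}Tz\|^2\le N(1-\vartheta)^{-2r}$. Now use Markov's inequality and $1=\|\mathcal LTz\|\le\|\mathcal LD_N^r\|\,\|D_N^{-r}Tz\|$.
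\end{proof}

\subsection{Adapted links}
This obstruction comes from the links. Frame-dependent feedback goes back at least to \cite{BO}. We now show that suitable links work for every fusion frame with lower bound proportional to $N$, in any ordering. Part (b) below uses the distributed beta encoding of \cite{CG}, with blocks and directions chosen to fit the subspaces.

\begin{theorem}\label{all-thm}
Let $\{W_n\}_{n=1}^N$ be a fusion frame with lower bound $aN$, where $aN\ge8d$, and let $\dim W_n\le m$.
\begin{enumerate}
\item[(a)] For each $r\ge1$ there are links for which the one-bit algorithm of Theorem \ref{order-thm} satisfies $\|x-\mathcal L_rq\|\le C'N^{-r}$.
\item[(b)] There are a one-bit algorithm \eqref{alg} with $L=1$ and a left inverse $\mathcal L$ of $T$ such that $\|x-\mathcal Lq\|\le C''\alpha^{-aN/(8d)}$.
\end{enumerate}
The constants depend only on $a,d,m,\epsilon$ and, in (a), on $r$.
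\end{theorem}

\begin{proof}
Put $\ell=\lfloor aN/(4d)\rfloor$, so that $\ell\ge aN/(8d)$. Let $\psi$ be any probability distribution on $\{0,\dots,\ell-1\}$.

\medskip\noindent{\em Step 1.} We choose disjoint intervals $I_1,\dots,I_d$ of length $\ell$, and unit vectors $e_n\in W_n$ on them, with $\psi$-weighted means $\bar e_1,\dots,\bar e_d$. Suppose that the first $k-1$ have been chosen. Take a unit vector $\xi$ orthogonal to $\bar e_1,\dots,\bar e_{k-1}$, and define
$$\Phi(i)=\sum_{n=1}^N\psi_{n-i}\|P_{W_n}(\xi)\|^2,\qquad i\in\mathbb Z.$$
Then $0\le\Phi\le1$ and $\sum_i\Phi(i)\ge aN$.

Call $i$ usable if $\{i,\dots,i+\ell-1\}$ lies in $\{1,\dots,N\}$ and misses $I_1,\dots,I_{k-1}$. The number of unusable $i$ with $\Phi(i)>0$ is at most
$$2(\ell-1)+(k-1)(2\ell-1)\le2\ell d\le aN/2.$$
There are at most $N$ usable indices, so one of them has $\Phi(i)\ge a/2$. Let $I_k$ start at this index $i_k$. For $n\in I_k$ put $e_n=P_{W_n}(\xi)/\|P_{W_n}(\xi)\|$, or any unit vector of $W_n$ if $P_{W_n}(\xi)=0$. Then
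$$\langle\bar e_k,\xi\rangle=\sum_{n\in I_k}\psi_{n-i_k}\|P_{W_n}(\xi)\|\ge\Phi(i_k)\ge a/2 .$$

\medskip\noindent{\em Step 2.} Each $\bar e_k$ has norm at most $1$ and lies at distance at least $a/2$ from the span of its predecessors. So the matrix of means has norm at most $\sqrt d$, and its determinant is at least $(a/2)^d$ in absolute value. Its least singular value is therefore at least $c=(a/2)^dd^{-(d-1)/2}$.

If $n-1$ and $n$ lie in the same $I_k$, choose any link with $J_n^*e_n=e_{n-1}$, for example $J_nw=\langle w,e_{n-1}\rangle e_n$. Otherwise put $J_n=0$. The $d$ sequences are now chains. With the weights in \eqref{spline}, Lemma \ref{chain-lem} proves (a).

\medskip\noindent{\em Step 3.} For (b), take $\psi_j=\psi_0\alpha^{-j}$ for $0\le j<\ell$. Set $H_{1,1}=0$ and $H_{n,1}=\alpha J_n$ for $n\ge2$. Theorem \ref{stab-thm} gives one-bit alphabets with $\|v\|_\infty\le C$. Define $V:\bigoplus W_n\to\R^d$ by
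$$(Vw)_k=\sum_{n\in I_k}\psi_{n-i_k}\langle w_n,e_n\rangle.$$
The rows of $VT$ are the $\bar e_k$, so $\mathcal L=(VT)^{-1}V$ is a left inverse of $T$. For $n\in I_k$,
$$\langle y_n-q_n,e_n\rangle=\langle v_n,e_n\rangle-\alpha\langle v_{n-1},e_{n-1}\rangle,$$
where the last term is absent for $n=i_k$. The weighted sum telescopes, which gives $|(V(y-q))_k|\le\psi_{\ell-1}C\le C\alpha^{1-\ell}$. Hence $\|x-\mathcal Lq\|\le c^{-1}\sqrt d\,C\alpha^{1-\ell}$.
\end{proof}

With the rank-one links in Step 2, one could instead run a scalar scheme on the numbers $\langle x,e_n\rangle$. The substance of Theorem \ref{all-thm} is thus the choice of the intervals and of the $e_n$. No method using $N$ bits has worst-case error below $\delta2^{-N/d}$, by comparison of volumes. So exponential decay in (b) is best possible, up to the constant in the exponent.

\section{Outlook}

Theorems \ref{stab-thm} and \ref{sharp-thm} determine the input threshold for one-bit stability, and the dependence of the gain and state bound on the dimension. We have not optimized the dependence on $\epsilon$ or the absolute constants. The directions in Theorem \ref{stab-thm}(a) come from an averaging argument, and an explicit sequence that reaches the threshold for general feedback operators would be of interest. Finally, the links in Theorem \ref{all-thm} are computed from the whole fusion frame. We do not know whether the same rates can be reached, for every fusion frame, with links that each sensor computes from nearby subspaces alone.

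\end{document}
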